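# Optimal Dirichlet data for the parabolic $p$-Laplace, porous medium and doubly nonlinear equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which lateral boundary data admit a finite-energy solution of $\partial_t(|u|^{q-1}u)=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ in a Lipschitz cylinder, for all $p>1$ and $q>0$. Besides Gagliardo's condition in space, a specific power of the datum must have $\frac{p-1}{3p-2}$ time derivatives in $L^{3-2/p}$. This is the nonlinear counterpart of the space $H^{1/2,1/4}$ for the heat equation. The lifting applies the amplitude-dependent cut-off of Denk, Gmeineder and Stephan to each time frequency. For the $p$-Laplace equation with $p\ne2$, we prove that no bounded linear lifting exists.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain with boundary $\Gamma$ and trace operator $\gamma$. Put $d_\Gamma=\operatorname{dist}(\cdot,\Gamma)$, $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$, where $T<\infty$. Fix $1<p<\infty$ and $0<q<\infty$. Write $p'=p/(p-1)$, $a^{\langle\alpha\rangle}=|a|^\alpha\operatorname{sgn}a$ and $b(a)=a^{\langle q\rangle}$. We study

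$$\partial_tb(u)=\operatorname{div}A(x,t,\nabla u)\ \text{ in }Q,\qquad \gamma u=g\ \text{ on }\Sigma,\qquad u(0)=u_0\in L^{q+1}(\Omega).\tag{1.1}$$

Here $A(x,t,\xi)$ is a Carathéodory field, monotone in $\xi$, such that

$$A(x,t,\xi)\cdot\xi\ge\nu|\xi|^p-\omega^{p'},\qquad |A(x,t,\xi)|\le L|\xi|^{p-1}+\omega,\tag{1.2}$$

with $\nu,L>0$ and $0\le\omega\in L^{p'}(Q)$. A source term in $L^{p'}(0,T;W^{-1,p'}(\Omega))$ can be absorbed into $A$. A *finite-energy solution* is a distributional solution in $L^p(0,T;W^{1,p}(\Omega))\cap C([0,T];L^{q+1}(\Omega))$.

For the stationary equation, Gagliardo's theorem [10] identifies the admissible data as $W^{1-1/p,p}(\Gamma)$. We answer the parabolic question: **for which functions $g$ on $\Sigma$ does (1.1) have a finite-energy solution?**

### Previous results

* For $(p,q)=(2,1)$ the answer is the Lions–Magenes space $H^{1/2,1/4}(\Sigma)$. See Costabel [4] for Lipschitz cylinders and [8] for quasilinear equations.
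* For $q=1$ and general $p$, Fontes [9] studied the problem of finding the largest possible class of data. On smooth domains he proved well-posedness for data given as functions *on the whole cylinder*, in a space built on $\nabla G\in L^p$ and $\partial_t^{1/2}G\in L^2$. For $p\neq2$ this leaves the question of which functions on $\Sigma$ have such an extension.
* For $q\ne1$, the existence theory of Alt and Luckhaus [1] and its developments (see [15] and [3, §4.1]) gives sufficient conditions. These require an extension of $g$ with a full weak time derivative.
* The sharp mixed-norm trace theorems [6, 17] measure all derivatives in the same norm. They do not cover (1.1), where the gradient lies in $L^p$ and the flux in $L^{p'}$.
* Denk, Gmeineder and Stephan [5] proved the stationary result $\gamma(W^{1,p}\cap L^s)=W^{1-1/p,p}\cap L^{1+s/p'}$ for $1<p<n$ and $s>np/(n-p)$.

To our knowledge, no necessary and sufficient condition in terms of a time-dependent $g$ alone was known for any $(p,q)\ne(2,1)$.

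### New results

Define

$$r=3-\frac2p,\qquad \sigma=\frac{p-1}{3p-2},\qquad \kappa=1+(q-1)\sigma .$$

Then $\sigma<\frac13$, $\sigma r=1/p'$ and $\kappa r=1+(q+1)/p'$. For an interval $J$ let

$$S_J(g)=\int_J\|g(t)\|^p_{W^{1-1/p,p}(\Gamma)}\,dt,\qquad R_J(g)=\int_\Gamma\int_J\int_J\frac{|g(x,t)-g(x,s)|^r}{|t-s|^{1+\sigma r}}\,ds\,dt\,dS(x).$$

Put

$$\mathcal N(g)=S_{(0,T)}(g)+\|g^{\langle\kappa\rangle}\|_{L^r(\Sigma)}^r+R_{(0,T)}(g^{\langle\kappa\rangle}).$$

The *energy class* $\mathcal W$ consists of all $u\in L^p(0,T;W^{1,p}(\Omega))\cap L^{q+1}(Q)$ such that $\partial_tb(u)=\operatorname{div}F$ for some flux $F\in L^{p'}(Q;\mathbb R^n)$. For functions $G$ on $Q$ with $\nabla G,\partial_tb(G)\in L^1_{\rm loc}$, put

$$\mathcal E(G)=\int_Q\big(|G|^p+|\nabla G|^p+|d_\Gamma\,\partial_tb(G)|^{p'}\big)+\int_\Omega\operatorname*{ess\,sup}_t|G|^{q+1}.$$

**Theorem 1.** *For a measurable function $g:\Sigma\to\mathbb R$ the following are equivalent.*

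* (a) *$\mathcal N(g)<\infty$, that is,*
$$g\in L^p\big(0,T;W^{1-1/p,p}(\Gamma)\big)\quad\text{and}\quad g^{\langle\kappa\rangle}\in L^r\big(\Gamma;W^{\sigma,r}(0,T)\big).$$
* (b) *$g=\gamma G$ for some $G$ with $\mathcal E(G)<\infty$.*
* (c) *$g=\gamma u$ for some $u\in\mathcal W$.*
* (d) *Problem (1.1) has a finite-energy solution for some $A$ and some $u_0$.*
* (e) *Problem (1.1) has a finite-energy solution for every $A$ and every $u_0$.*

*In (b) one can take $\mathcal E(G)\le C\mathcal N(g)$. In (e) there is a solution with*

$$\sup_t\|u(t)\|_{q+1}^{q+1}+\int_0^T\|u\|_{W^{1,p}}^p\,dt\le C\big(\mathcal N(g)+\|u_0\|_{q+1}^{q+1}+\|\omega\|_{p'}^{p'}\big).\tag{1.3}$$

*If $\omega=0$, the two sides of (1.3) are comparable. The constants depend only on $\Omega,T,p,q,\nu,L$.*

In particular, no compatibility between $g$ and $u_0$ is needed. Here are three special cases.

* For the parabolic $p$-Laplace equation ($q=1$), the admissible data form the space
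$$\mathcal T=L^p\big(0,T;W^{1-\frac1p,p}(\Gamma)\big)\cap L^{3-\frac2p}\big(\Gamma;W^{\frac{p-1}{3p-2},\,3-\frac2p}(0,T)\big).$$
* For the porous medium or fast diffusion equation $\partial_tv=\Delta v^{\langle m\rangle}$, $m>0$, a boundary value $f$ of $v$ is admissible if and only if
$$f^{\langle m\rangle}\in L^2(0,T;H^{1/2}(\Gamma))\quad\text{and}\quad f^{\langle(3m+1)/4\rangle}\in H^{1/4}(0,T;L^2(\Gamma)).$$
* For time-independent $g$, condition (a) gives the space of [5] with $s=q+1$.

For $q=1$ the solution is unique by the usual monotonicity argument. We make no uniqueness claim for $q\ne1$; see [2] for that separate problem.

When $q=1$, the class $\mathcal W$ is a Banach space with norm $\|u\|_{L^p(W^{1,p})}+\|u\|_{L^2(Q)}+\|\partial_tu\|_{L^{p'}(W^{-1,p'})}$.

**Theorem 2.** *Let $q=1$. The trace $\gamma:\mathcal W\to\mathcal T$ is bounded and onto. It has a bounded linear right inverse if and only if $p=2$.*

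### Method

In [5], a linear extension $v$ is cut off at a height determined by $|v|$ itself, and the error is controlled by a maximal function. We do this to each Littlewood–Paley piece in time. A piece of frequency $2^j$ and amplitude $w$ is cut off at the height $y$ where $2^jy^pw^{2-p}\approx1$, which is DiBenedetto's intrinsic scaling [7]. To sum the pieces, we measure amplitude by a pointwise version of Tao's frequency envelopes [16].

General $q$ is then reached by dyadic truncation in the manner of Maz'ya [13]. The existence proof follows the scheme of [1], using an entropy of Otto's type [14] adapted to our lifting.

### Standard facts

The symbols $\lesssim$ and $\approx$ hide constants as in Theorem 1. The Hardy–Littlewood maximal operator is denoted by $\mathsf M$. For $\alpha>0$ and $a\neq c$,

$$|a^{\langle\alpha\rangle}-c^{\langle\alpha\rangle}|\approx_\alpha(|a|+|c|)^{\alpha-1}|a-c|.\tag{1.4}$$

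We use Hardy's inequality $\|\varphi/d_\Gamma\|_p\lesssim\|\nabla\varphi\|_p$ on $W_0^{1,p}(\Omega)$. Since $\sigma r<1$, extension by zero is bounded from $W^{\sigma,r}(0,T)$ to $W^{\sigma,r}(\mathbb R)$. For both facts see [12, §1.4.4]. Traces commute with Lipschitz functions.

If $u\in\mathcal W$ has flux $F$, then for $s,t$ outside a null set and all compactly supported $\varphi\in W^{1,p}\cap L^{q+1}(\Omega)$,

$$\int_\Omega\big(b(u(t))-b(u(s))\big)\varphi=-\int_s^t\int_\Omega F\cdot\nabla\varphi.\tag{1.5}$$

## 2. The trace inequality

**Proposition 3.** *Let $J\subset(0,T)$ be an open interval. Let $u\in L^p(J;W^{1,p}(\Omega))\cap L^{q+1}(\Omega\times J)$ satisfy $\partial_tb(u)=\operatorname{div}F$ in $\Omega\times J$, with $F\in L^{p'}$. Then $g=\gamma u$ satisfies*

$$R_J(g^{\langle\kappa\rangle})\le C\int_J\int_\Omega\big(|u|^p+|\nabla u|^p+|F|^{p'}\big),$$

*where $C$ is independent of $J$.*

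**Proof.** Call the integral on the right $I$.

*Step 1: a majorant.* Cover $\Gamma$ by finitely many small Lipschitz graphs $\Gamma'$, and fix one of them. There are a unit vector $\mathbf n$ and $c,y_0>0$ such that $(x,y)\mapsto x+y\xi$ is a bi-Lipschitz embedding of $\Gamma'\times(0,y_0)$ into $\Omega$, uniformly in $\xi\in B(\mathbf n,c)$.

For $x\in\Gamma'$, $0<y<y_0$ and $B=B(x+y\mathbf n,cy)$, define

$$e(x,y,t)^p=\frac1{|B|}\int_B\Big(|\nabla u(z,t)|^p+\frac{|u(z,t)-g(x,t)|^p}{y^p}\Big)dz,\qquad f(x,y,t)^{p'}=\frac1{|B|}\int_B|F(z,t)|^{p'}dz.$$

For $y\ge y_0$ put $e=|g(x,t)|/y$ and $f=0$. Extend $f$ by zero for $t\notin J$, and let $E=e^p+(\mathsf M_tf)^{p'}$.

Write $z=x+y\xi$ and apply the one-dimensional Hardy inequality on each segment $y\mapsto x+y\xi$. Together with the $L^p$ trace inequality and the maximal theorem, this gives

$$\int_{\Gamma'}\int_0^\infty\int_JE\,dt\,dy\,dS\lesssim I.\tag{2.1}$$

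*Step 2: a dichotomy.* Fix $x$ and omit it from the notation. For $s,t\in J$ put

$$\alpha=|g(t)-g(s)|,\qquad \beta=|b(g(t))-b(g(s))|,\qquad h=|t-s|.$$

Only pairs with $\alpha>0$ matter. We claim that, for almost all $x,y,s,t$,

$$\min\big\{(\alpha/y)^p,\ (y\beta/h)^{p'}\big\}\lesssim\max\{E(y,s),E(y,t)\}.\tag{2.2}$$

Let $C_0=C_0(n,p)\geq1$ be large. If $\alpha\le C_0y\,(e(y,s)+e(y,t))$, the claim is clear. This case always occurs when $y\ge y_0$.

Otherwise, Chebyshev's inequality shows that $|u(\cdot,t)-g(t)|\le\alpha/4$ and $|u(\cdot,s)-g(s)|\le\alpha/4$ both hold on at least half of the ball $\frac12B$. By (1.4), the nonnegative function

$$\big(b(u(t))-b(u(s))\big)\big(u(t)-u(s)\big)$$

is $\gtrsim\alpha\beta$ on that set.

Take $\zeta\in C_c^\infty(B;[0,1])$ with $\zeta=1$ on $\frac12B$ and $|\nabla\zeta|\lesssim1/y$. Put $\varphi=\zeta\,(u(t)-u(s))$. Then

$$|B|^{-1/p}\|\nabla\varphi\|_p\lesssim e(y,s)+e(y,t)+\alpha/y\lesssim\alpha/y.$$

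Hence (1.5) gives $\alpha\beta\lesssim(\alpha/y)\,h\,\mathsf M_tf(y,t)$, which proves (2.2).

*Step 3: the intrinsic height.* Define $Y=Y(s,t)$ and $\mu=\mu(s,t)$ by

$$(\alpha/Y)^p=(Y\beta/h)^{p'}=\mu.$$

Then $Y^p=\alpha^{p-1}h/\beta$, and (1.4) gives

$$Y\mu=\alpha^{1+1/p'}\beta^{1/p'}h^{-1/p'}\approx|g^{\langle\kappa\rangle}(t)-g^{\langle\kappa\rangle}(s)|^r\,h^{-\sigma r}.$$

For $Y<y<2Y$, (2.2) says that $\mu\le C\max\{E(y,s),E(y,t)\}$. Write $Y=\int_Y^{2Y}dy$ and use the symmetry in $s$ and $t$ to obtain

$$\int_J\int_J\frac{Y\mu}h\,ds\,dt\le2\int_0^\infty\int_J\Big[\int_J\mu\,\mathbf 1_{\{Y<y<2Y,\ \mu\le CE(y,t)\}}\frac{ds}h\Big]dt\,dy.\tag{2.3}$$

Fix $y$, $t$ and $l\in\mathbb Z$. Consider those $s$ for which $Y<y<2Y$ and $2^l\le\mu<2^{l+1}$. For all of them,

$$\alpha\approx y2^{l/p},\qquad \beta\approx(|g(t)|+\alpha)^{q-1}\alpha,\qquad h\approx y\beta\,2^{-l/p'}.$$

Thus $h$ is determined up to a bounded factor, and the integral of $ds/h$ over these $s$ is $\lesssim1$. Summing over $2^l\le CE(y,t)$ bounds the bracket in (2.3) by a constant times $E(y,t)$. Now integrate in $x$ and use (2.1). ∎

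The $W^{1,1}$ trace inequality, applied to $|u|^{\kappa r}$, gives

$$\int_\Sigma|g|^{\kappa r}\lesssim\int_Q|u|^{(q+1)/p'}(|u|+|\nabla u|).$$

Combining this with Gagliardo's theorem and Proposition 3, we obtain

$$\mathcal N(\gamma u)\lesssim\int_Q\big(|u|^{q+1}+|u|^p+|\nabla u|^p+|F|^{p'}\big)\qquad(u\in\mathcal W).\tag{2.4}$$

This proves (c)⇒(a). It also proves the reverse of (1.3) when $\omega=0$.

## 3. The nonlinear lifting

For $\lambda>0$ and $U$ defined on $\Omega\times\mathbb R$, put

$$\mathcal E_\lambda(U)=\int_{\Omega\times\mathbb R}\big(|U|^p+|\nabla U|^p+|\lambda d_\Gamma\,\partial_tU|^{p'}\big)+\lambda\int_\Omega\operatorname*{ess\,sup}_tU^2.$$

**Proposition 4.** *Let $S_{\mathbb R}(g)+R_{\mathbb R}(g)<\infty$ and $\lambda>0$. There is $U$ with $\gamma U=g$ and*

$$\mathcal E_\lambda(U)\le C\big(S_{\mathbb R}(g)+\lambda^{1/p'}R_{\mathbb R}(g)\big),$$

*where $C$ is independent of $\lambda$. If $p=2$, the map $g\mapsto U$ is linear.*

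**Proof.** Replacing $g(x,t)$ by $g(x,\lambda t)$ reduces the claim to $\lambda=1$. In Steps 1–4 we work on the half-space $\{(x,y):x\in\mathbb R^{n-1},\ y>0\}$, with $\nabla=\nabla_{x,y}$.

Choose a real even $\psi\in C_c^\infty(\mathbb R\setminus\{0\})$ with $\sum_{j\in\mathbb Z}\psi(2^{-j}\tau)^2=1$ for $\tau\ne0$. Let $\Delta_j=\psi(2^{-j}D_t)$. For $1<s<\infty$, Littlewood–Paley theory [11, §6.1] gives $f=\sum_j\Delta_j^2f$ in $L^s$, together with

$$\begin{gathered}\|(\Delta_jf)\|_{L^s(\ell^2)}\lesssim\|f\|_s,\qquad \Big\|\sum_j\Delta_jf_j\Big\|_s\lesssim\|(f_j)\|_{L^s(\ell^2)},\\ \Big\|\sum_j\partial_t\Delta_jf_j\Big\|_s\lesssim\|(2^jf_j)\|_{L^s(\ell^2)}.\end{gathered}\tag{3.1}$$

Put $g_j=\Delta_jg$. The kernel $k_j$ of $\Delta_j$ has mean zero, and $\sum_j2^{j\sigma r}|k_j(h)|\lesssim|h|^{-1-\sigma r}$. Jensen's inequality therefore gives

$$\sum_j2^{j\sigma r}\|g_j\|_r^r\lesssim R_{\mathbb R}(g).\tag{3.2}$$

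Let $\rho_y$ be a standard mollifier in $x$ at scale $y$, and put $v_j=\rho_y*g_j$. Gagliardo's estimate $\|\nabla(\rho_y*g)\|_p^p\lesssim S_{\mathbb R}(g)$ and (3.1) give

$$\|(\nabla v_j)\|_{L^p(\ell^2)}^p\lesssim S_{\mathbb R}(g).\tag{3.3}$$

For almost every $t$, the sequence $(v_j)$ is a smooth $\ell^2$-valued function of $(x,y)$.

*Step 1: the construction.* Let $c_i=2^{-i/2}$ for $i\ge0$ and $c_i=2^{i/(2p)}$ for $i<0$. Define

$$w_j=\Big(\sum_kc_{j-k}^2v_k^2\Big)^{1/2},\qquad \theta_j=2^jy^pw_j^{2-p}.$$

Then $|v_j|\le w_j$ and $2^{-1/2}w_j\le w_{j+1}\le2^{1/(2p)}w_j$. At each point, either all $w_j$ vanish or none does. In the first case put $\theta_j=\infty$. In the second case,

$$\theta_{j+1}\ge\sqrt2\,\theta_j,\qquad 2^{j+1}w_{j+1}\ge\sqrt2\cdot2^jw_j.\tag{3.4}$$

Fix a smooth $\eta:[0,\infty)\to[0,1]$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$, and put $\eta(\infty)=0$. The lifting is

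$$U=\sum_j\Delta_jz_j,\qquad z_j=\eta(\theta_j)\,v_j.\tag{3.5}$$

By (3.1), the series converges in $L^p$ for each $y$, and $\sup_y\|U(\cdot,y,\cdot)\|_p\lesssim\|g\|_p$.

*Step 2: pointwise bounds.* Where $w_j>0$, the chain rule and $|v_j|\le w_j$ give

$$|\nabla z_j|\lesssim|\nabla v_j|+|\nabla w_j|+y^{-1}w_j\mathbf 1_{\{1\le\theta_j\le2\}},\qquad |\nabla w_j|^2\le\sum_kc_{j-k}^2|\nabla v_k|^2.$$

The function $z_j$ is continuous in $(x,y)$ and vanishes where $w_j=0$. It is therefore locally Lipschitz in $(x,y)$, and its gradient vanishes almost everywhere on $\{w_j=0\}$.

By (3.4), at most three indices satisfy $1\le\theta_j\le2$. Also by (3.4), the sum $\sum_{\theta_j\le2}(2^jw_j)^2$ is comparable to its last term. Hence

$$\|(\nabla z_j)\|_{\ell^2}^p+\|(2^jyz_j)\|_{\ell^2}^{p'}\lesssim\|(\nabla v_j)\|_{\ell^2}^p+\sum_jX_j,\tag{3.6}$$

where

$$X_j=(w_j/y)^p\,\mathbf 1_{\{1\le\theta_j\le2\}}+(2^jyw_j)^{p'}\,\mathbf 1_{\{\theta_j\le2\}}.$$

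*Step 3: integration in $y$.* Put $a=(1+p')/p$. Where $w_j>0$, the definition of $\theta_j$ gives the identities

$$y\,(w_j/y)^p=2^{j\sigma r}w_j^r\,\theta_j^{-1/p'},\qquad y\,(2^jyw_j)^{p'}=2^{j\sigma r}w_j^r\,\theta_j^{a}.$$

Thus $X_j\le2y^{-1}2^{j\sigma r}w_j^r\theta_j^a\mathbf 1_{\{\theta_j\le2\}}$.

Let $W_j(x,t)=\sup_yw_j$. Then $W_j\lesssim\sum_kc_{j-k}\mathsf M_xg_k$. Since $\sigma<\frac12$, we have $\sum_i2^{\sigma i}c_i<\infty$. Young's convolution inequality, the maximal theorem in $L^r$ and (3.2) give

$$\sum_j2^{j\sigma r}\|W_j\|_r^r\lesssim R_{\mathbb R}(g).\tag{3.7}$$

Fix $(x,t)$ with $0<W_j<\infty$, and let $l\ge0$. On the set of $y$ where $2^{-l-1}W_j<w_j\le2^{-l}W_j$, the function $\theta_j$ is comparable to a fixed multiple of $y^p$. The integral of $\theta_j^a\mathbf 1_{\{\theta_j\le2\}}\,dy/y$ over this set is therefore $\lesssim1$. Summing in $l$ yields

$$\int_0^\infty X_j\,dy\lesssim2^{j\sigma r}W_j^r.$$

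Combining this with (3.1), (3.3), (3.6) and (3.7), we get

$$\|\nabla U\|_p^p+\|y\,\partial_tU\|_{p'}^{p'}\lesssim S_{\mathbb R}(g)+R_{\mathbb R}(g).\tag{3.8}$$

*Step 4: the trace.* As $y\to0$, we have $(v_j)\to(g_j)$ in $L^p(\ell^2)$, and also in $\ell^2$ at almost every $(x,t)$. At such a point, if $g_j\ne0$, then $w_j$ has a finite positive limit, so $\theta_j\to0$. Since

$$z_j-g_j=\eta(\theta_j)(v_j-g_j)-(1-\eta(\theta_j))g_j,$$

dominated convergence gives $(z_j)\to(g_j)$ in $L^p(\ell^2)$. By (3.1), $U(\cdot,y,\cdot)\to g$ in $L^p$. Thus $\gamma U=g$.

*Step 5: localization and the supremum in time.* Choose finitely many smooth $\zeta_i$, compactly supported in boundary charts, with $\sum\zeta_i^2=1$ on $\Gamma$. Flatten each chart by a vertical bi-Lipschitz shear, so that $d_\Gamma\le y$. Lift $\zeta_ig$ by (3.5), multiply the result by $\zeta_i$, and call the product $V_i$.

The sum $\sum V_i$ has trace $g$. Each $V=V_i$ has bounded spatial support and satisfies (3.8), as well as $\|V\|_p\lesssim\|g\|_p$.

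It remains to bound $\int\sup_tV^2$. Put $D(x,y,t)=V(x,y,t)-V(x,2y,t)$. Then $\|D/y\|_p\lesssim\|\partial_yV\|_p$. Since $D\in L^p$,

$$\iint\sup_tD^2\,dx\,dy\le2\iiint|D|\,|\partial_tD|\lesssim\|\partial_yV\|_p\,\|y\,\partial_tV\|_{p'}.$$

Finally, $V(x,y,t)=\sum_{l\ge0}D(x,2^ly,t)$. Therefore

$$\big\|\sup_t|V|\big\|_2\le\sum_{l\geq0}2^{-l/2}\big\|\sup_t|D|\big\|_2,$$

and Young's inequality completes the estimate.

If $p=2$, then $z_j=\eta(2^jy^2)v_j$, so every step is linear. ∎

## 4. Lifting for general $q$

**Proposition 5.** *Let $\mathcal N(g)<\infty$. There is $G$ with $\gamma G=g$ and $\mathcal E(G)\lesssim\mathcal N(g)$. There are also bounded functions $G^M$, $M\in\mathbb N$, such that*

* *$\mathcal E(G^M)\lesssim\mathcal N(g)$ and $\gamma G^M\to g$ in $L^p(\Sigma)$;*
* *for each $M$, both $G^M$ and $b(G^M)$ are Lipschitz in $t$, uniformly in $x$.*

**Proof.** *Decomposition.* Extend $g$ by zero to $\Gamma\times\mathbb R$. Then $S_{\mathbb R}(g)+R_{\mathbb R}(g^{\langle\kappa\rangle})\lesssim\mathcal N(g)$. For $m\in\mathbb Z$ put

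$$\Pi_m(a)=\min\{(a-2^{m-1})_+,\ 3\cdot2^{m-1}\},\qquad \lambda_m=2^{m(q-1)}.$$

The derivative of $\Pi_m$ is the indicator of $(2^{m-1},2^{m+1})$. Therefore

$$\sum_m|\Pi_m(a)-\Pi_m(c)|\le2|a-c|,\qquad \sum_m2^{m(\kappa-1)}|\Pi_m(a)-\Pi_m(c)|\lesssim|a^{\langle\kappa\rangle}-c^{\langle\kappa\rangle}|.$$

Let $U_m^\pm$ be the lifting of $\Pi_m(\pm g)$ given by Proposition 4 with $\lambda=\lambda_m$. We have $\lambda_m^{1/p'}=2^{m(\kappa-1)r}$, and $\ell^1$ embeds in $\ell^p$ and $\ell^r$. Hence

$$\sum_{m,\pm}\mathcal E_{\lambda_m}(U_m^\pm)\lesssim\mathcal N(g).\tag{4.1}$$

*Reassembly.* Let $N=\max\{1,1/q\}$. Define

$$\phi(s)=(2s_+)^N\ \text{ for }s\le\tfrac12,\qquad \phi(s)=\min\{s+\tfrac12,2\}\ \text{ for }s\ge\tfrac12.$$

Both $\phi$ and $\phi^q$ are Lipschitz and vanish at $0$. The functions $G_m^\pm=2^m\phi(2^{-m}U_m^\pm)$ therefore satisfy, omitting the signs,

$$\begin{gathered}|G_m|\lesssim|U_m|,\qquad|\nabla G_m|\lesssim|\nabla U_m|,\\ |\partial_tb(G_m)|\lesssim\lambda_m|\partial_tU_m|,\qquad G_m^{q+1}\lesssim\lambda_mU_m^2.\end{gathered}\tag{4.2}$$

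Moreover, $0\le\gamma G_m^\pm\le(\pm g)_+$, with equality on the right where $2^m\le\pm g\le2^{m+1}$.

To combine the two signs, let $\vartheta(s)=\min\{1,(2-2s)^N\}$ on $[0,1]$. Define an antisymmetric function $\Theta$ on $[0,\infty)^2$ by $\Theta(a,c)=a\vartheta(c/a)$ for $a>c$. It is Lipschitz, and $\Theta(a,0)=a$. In addition, $b(\Theta(a,c))$ is a Lipschitz function of $(a^q,c^q)$. Indeed, it is built in the same way from the Lipschitz function $s\mapsto\vartheta(s^{1/q})^q$.

Put

$$\widetilde G^M=\Theta\Big(\max_{|m|\le M}G_m^+,\ \max_{|m|\le M}G_m^-\Big).\tag{4.3}$$

A derivative of a finite maximum is bounded in modulus by the largest of the individual derivatives, and $b$ commutes with maxima. Thus (4.1) and (4.2) give $\mathcal E(\widetilde G^M)\lesssim\mathcal N(g)$.

Also $|\gamma\widetilde G^M|\le|g|$, and $\gamma\widetilde G^M=g$ where $2^{-M}\le|g|\le2^{M+1}$. Hence $\gamma\widetilde G^M\to g$ in $L^p(\Sigma)$.

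The maxima in (4.3) increase with $M$. So $\widetilde G^M$ converges almost everywhere, and in $L^p\cap L^{q+1}(Q)$, to a function $G$ with $|G|^{q+1}\lesssim\sum\lambda_m(U_m^\pm)^2$. Weak compactness gives $\mathcal E(G)\lesssim\mathcal N(g)$ and $\gamma G=g$.

*Regularization.* Truncate each $U_m^\pm$ to $[0,2^{m+1}]$; this does not change $G_m^\pm$. Then mollify it in $t$. Neither operation increases $\mathcal E_{\lambda_m}$. Define $G^M$ by (4.3) from these new functions. Choose the mollification scale so small that $\|\gamma G^M-\gamma\widetilde G^M\|_{L^p(\Sigma)}\le1/M$. The functions $G^M$ have all the stated properties. ∎

This proves (a)⇒(b). If $\mathcal E(G)<\infty$, Hardy's inequality gives

$$\Big|\int_Q\partial_tb(G)\,\varphi\Big|\lesssim\|d_\Gamma\partial_tb(G)\|_{p'}\|\nabla\varphi\|_p\qquad(\varphi\in C_c^\infty(Q)).\tag{4.4}$$

By the Hahn–Banach theorem, $G\in\mathcal W$. Thus (a), (b) and (c) are equivalent.

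## 5. An entropy adapted to the lifting

Testing (1.1) with $u-G$ produces the term $(b(u)-b(G))\partial_tG$. If $q>1$, our bound on $\partial_tb(G)$ does not control this term where $|u|\gg|G|$. We therefore use a test function that is independent of $G$ in that region.

Fix $\chi\in C_c^\infty((-4,4))$ with $\chi(1)=1$ and $|\chi'|\le\frac12$. Define

$$P(a,c)=a-c\,\chi(a/c),\qquad P(a,0)=a,\qquad H(a,c)=\int_c^aP(s,c)\,b'(s)\,ds.$$

The function $P$ is Lipschitz, and smooth away from the origin. It satisfies

$$P(c,c)=0,\qquad \tfrac12\le\partial_aP\le\tfrac32,\qquad \partial_cP=0\ \text{ for }|a|>4|c|.$$

By (1.4),

$$H(a,c)\approx(|a|+|c|)^{q-1}|a-c|^2\approx\big|a^{\langle(q+1)/2\rangle}-c^{\langle(q+1)/2\rangle}\big|^2.\tag{5.1}$$

For the lower bound, integrate only between $(a+c)/2$ and $a$.

Monotonicity of $P(\cdot,c)$ gives

$$H(a,c)-H(a',c)\le P(a,c)\big(b(a)-b(a')\big).$$

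For $c\ne0$, let $\tilde a$ be the truncation of $a$ to $[-4|c|,4|c|]$. Then

$$|\partial_cH(a,c)|=\Big|\int_c^a\partial_cP(s,c)\,b'(s)\,ds\Big|\lesssim|b(\tilde a)-b(c)|\lesssim b'(c)\,|a-c|.$$

So $H$ is a locally Lipschitz function of $b(c)$, with derivative bounded by $C|a-c|$. Consequently, whenever $t\mapsto b(c(t))$ is absolutely continuous,

$$H(a,c(t))-H(a',c(s))\le P(a,c(t))\big(b(a)-b(a')\big)+C\Big|\int_s^t|a'-c(t')|\,|\partial_tb(c)(t')|\,dt'\Big|.\tag{5.2}$$

This holds for either order of $s$ and $t$.

**Lemma 6.** *Let $u\in\mathcal W$ have flux $F$, and let $\mathcal E(G)<\infty$. Let $\zeta\ge0$ be Lipschitz with compact support in $\Omega$. Then $h(t)=\int_\Omega\zeta H(u,G)$ belongs to $W^{1,1}(0,T)$, and*

$$\Big|h'+\int_\Omega F\cdot\nabla\big(\zeta P(u,G)\big)\Big|\le C\int_\Omega\zeta\,|u-G|\,|\partial_tb(G)|.$$

**Proof.** Apply (5.2) with $a=u(t)$, $a'=u(s)$, $c=G$ and $s=t\mp\varepsilon$. Multiply by $\zeta/\varepsilon$ and integrate over $\Omega$. Then use (1.5) with $\varphi=\zeta P(u(t),G(t))$.

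As $\varepsilon\to0$, the left side tends to $\pm h'$ in distributions. By continuity of translations in $L^p$ and $L^{p'}$, the right side tends in $L^1_{\rm loc}(0,T)$ to

$$\mp\int_\Omega F\cdot\nabla(\zeta P(u,G))+C\int_\Omega\zeta\,|u-G|\,|\partial_tb(G)|.$$

This function belongs to $L^1(0,T)$, so the two inequalities prove the lemma. ∎

**Lemma 7.** *$\mathcal W\subset C([0,T];L^{q+1}(\Omega))$.*

**Proof.** Let $u\in\mathcal W$, fix $\zeta$ as in Lemma 6, and let $J\subset(0,T)$ be an open interval. Choose an $L^{q+1}$-Lebesgue point $s\in J$ of $u:(0,T)\to L^{q+1}(\Omega)$ such that $|J|\,\|u(s)\|_{W^{1,p}}^p\le\int_J\|u\|_{W^{1,p}}^p$.

Apply Lemma 6 with the time-independent function $G=u(s)$. The continuous representative of $h$ vanishes at $s$, so

$$\operatorname*{ess\,sup}_{t\in J}\int_\Omega\zeta H(u(t),u(s))\le C_\zeta\int_J\big(\|F\|_{p'}^{p'}+\|u\|_{W^{1,p}}^p\big).$$

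The right side tends to zero uniformly as $|J|\to0$. By (5.1), $\zeta^{1/2}u^{\langle(q+1)/2\rangle}\in C([0,T];L^2(\Omega))$.

It remains to show that

$$\operatorname*{ess\,sup}_t\int_{\{d_\Gamma<\delta\}}|u|^{q+1}\to0\qquad(\delta\to0).\tag{5.3}$$

By (c)⇒(b), there is $G$ with $\mathcal E(G)<\infty$ and $\gamma G=\gamma u$. Let $\zeta_\delta=\min\{1,(d_\Gamma/\delta-1)_+\}$, so that $|\nabla\zeta_\delta|\le2/d_\Gamma$. Apply Lemma 6 with $\zeta=\zeta_\varepsilon-\zeta_\delta$, where $\varepsilon<\delta$. Use $\sup h\le T^{-1}\int h+\int|h'|$ and let $\varepsilon\to0$. This bounds $\operatorname{ess\,sup}_t\int_{\{d_\Gamma<\delta\}}H(u,G)$ by a constant times

$$\int_{Q\cap\{d_\Gamma<2\delta\}}\Big[H(u,G)+\big(|F|+d_\Gamma|\partial_tb(G)|\big)\Big(|\nabla u|+|\nabla G|+\frac{|u-G|}{d_\Gamma}\Big)\Big].$$

The integrand lies in $L^1(Q)$ by Hardy's inequality. Since $|u|^{q+1}\lesssim H(u,G)+\sup_t|G|^{q+1}$, we obtain (5.3). ∎

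## 6. Existence

The implications (e)⇒(d)⇒(c) are immediate. To finish the proof of Theorem 1, we show that (a) implies (e) and (1.3). Put $\mathcal K=\mathcal N(g)+\|u_0\|_{q+1}^{q+1}+\|\omega\|_{p'}^{p'}$.

*Step 1: time discretization.* Fix $M$ and write $G=G^M$. Let $\tau=T/K$ with $K\in\mathbb N$, and let $I_k=((k-1)\tau,k\tau]$. Put $s_0=0$, and choose $s_k\in I_k$ so that $G_k=G(s_k)$ satisfies

$$\tau\|G_k\|_{W^{1,p}}^p\le\int_{I_k}\|G\|_{W^{1,p}}^p\qquad(1\le k\le K).$$

Also put $G_0=G(0)$.

Let $V=W_0^{1,p}\cap L^{q+1}(\Omega)$. We choose successively $u_k\in G_k+V$ such that

$$\int_\Omega\big(b(u_k)-b(u_{k-1})\big)\varphi+\int_{I_k}\int_\Omega A(x,t,\nabla u_k)\cdot\nabla\varphi=0\qquad(\varphi\in V).\tag{6.1}$$

The operator involved is monotone, continuous and coercive on the reflexive space $V$. So $u_k$ exists by the Browder–Minty theorem.

Take $\varphi=P(u_k,G_k)\in V$. By (1.2), the bounds on the derivatives of $P$, and Young's inequality,

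$$A(x,t,\nabla u_k)\cdot\nabla\varphi\ge\tfrac\nu4|\nabla u_k|^p-C\big(\omega^{p'}+|\nabla G_k|^p\big).$$

Using (5.1) and (5.2) and summing over $k\le l$, we obtain

$$\int_\Omega H(u_l,G_l)+\frac{\nu\tau}4\sum_{k=1}^l\|\nabla u_k\|_p^p\le C\mathcal K+C\sum_{k=1}^l\int_{s_{k-1}}^{s_k}\int_\Omega|u_{k-1}-G(t)|\,|\partial_tb(G)|.$$

Because $G$ and $b(G)$ are Lipschitz in $t$, the term $k=1$ is $O(\tau)$. Replacing $G(t)$ by $G_{k-1}$ in the other terms costs $O(\tau)$ in total. These $O$-constants may depend on $M$ and on the data.

For $k\ge2$ we have $u_{k-1}-G_{k-1}\in W_0^{1,p}(\Omega)$. Hardy's and Young's inequalities therefore bound the last sum by

$$\varepsilon\tau\sum_{k=1}^{l-1}\|\nabla(u_k-G_k)\|_p^p+C_\varepsilon\|d_\Gamma\partial_tb(G)\|_{p'}^{p'}+O(\tau).$$

Choose $\varepsilon$ small and absorb the gradients of $u_k$. Then (5.1) and Poincaré's inequality give

$$\max_k\|u_k\|_{q+1}^{q+1}+\tau\sum_{k=1}^K\|u_k\|_{W^{1,p}}^p\le C\mathcal K+O(\tau),\tag{6.2}$$

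with $C$ independent of $M$.

Let $u^M=u_k$ on $I_k$, and put $F^M=A(x,t,\nabla u^M)$. Choose $\tau=\tau_M\le1/M$ so small that the error in (6.2) is at most $1/M$ and $|\gamma u^M-\gamma G^M|\le1/M$. Then $\gamma u^M\to g$ in $L^p(\Sigma)$, and $F^M$ is bounded in $L^{p'}(Q)$.

*Step 2: compactness.* Let $0\le\zeta\in C_c^\infty(\Omega)$. Sum (6.1) from $k+1$ to $k+i$ with $\varphi=\zeta(u_{k+i}-u_k)$. Multiply by $\tau$ and sum over $1\le k\le K-i$. For $h=i\tau$, Hölder's inequality and (6.2) give

$$\int_0^{T-h}\int_\Omega\zeta\,\big(b(u^M(t+h))-b(u^M(t))\big)\big(u^M(t+h)-u^M(t)\big)\le C_\zeta(\mathcal K+1)\,h.$$

The left side is affine in $h$ between consecutive multiples of $\tau$. The bound therefore holds for all $0<h<T$.

By (1.4), for every $\varepsilon>0$,

$$|a-c|\le\varepsilon(1+|a|+|c|)+C_\varepsilon\big(b(a)-b(c)\big)(a-c).$$

So time translations of $u^M$ are equicontinuous in $L^1_{\rm loc}(Q)$. Space translations are equicontinuous by the gradient bound.

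By the Kolmogorov–Riesz theorem and the $L^\infty(L^{q+1})$ bound, a subsequence converges to some $u$ almost everywhere and in $L^p(0,T;L^1(\Omega))$. Ehrling's inequality $\|v\|_p\le\varepsilon\|v\|_{W^{1,p}}+C_\varepsilon\|v\|_1$ upgrades this to convergence in $L^p(Q)$.

We may also assume that $\nabla u^M\rightharpoonup\nabla u$ in $L^p$ and $F^M\rightharpoonup F$ in $L^{p'}$. Vitali's theorem gives $b(u^M)\to b(u)$ in $L^1(Q)$. In particular, $\gamma u=g$, and (1.3) holds with an essential supremum.

For $0<t\le T$, let $t_M$ be the first grid point with $t_M\ge t$. For $\varphi\in C_c^\infty(\Omega)$, (6.1) gives

$$\int_\Omega\big(b(u^M(t))-b(u_0)\big)\varphi=-\int_0^{t_M}\int_\Omega F^M\cdot\nabla\varphi\ \longrightarrow\ -\int_0^t\int_\Omega F\cdot\nabla\varphi.$$

For almost every $t$, this limit equals $\int_\Omega(b(u(t))-b(u_0))\varphi$. Thus $u\in\mathcal W$, with flux $F$.

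By Lemma 7, $u\in C([0,T];L^{q+1}(\Omega))$, so the equality holds for every $t$. It follows that $u(0)=u_0$ and that $b(u^M(T))\rightharpoonup b(u(T))$ in $L^{(q+1)/q}(\Omega)$.

*Step 3: identification of the flux.* Test (6.1) with $\zeta u_k$, use (5.2) with $c=0$, and sum over $k$:

$$\int_QF^M\cdot\nabla(\zeta u^M)\le\int_\Omega\zeta H(u_0,0)-\int_\Omega\zeta H(u^M(T),0).$$

The function $H(a,0)=\frac q{q+1}|b(a)|^{(q+1)/q}$ is convex in $b(a)$. Weak lower semicontinuity and Lemma 6 with $G=0$ therefore give

$$\limsup_M\int_QF^M\cdot\nabla(\zeta u^M)\le\int_\Omega\zeta\big(H(u_0,0)-H(u(T),0)\big)=\int_QF\cdot\nabla(\zeta u).$$

Since $u^M\to u$ in $L^p(Q)$, it follows that

$$\limsup_M\int_Q\zeta F^M\cdot\nabla u^M\le\int_Q\zeta F\cdot\nabla u.$$

Monotonicity of $A$ now yields

$$\int_Q\zeta\,\big(F-A(x,t,\Xi)\big)\cdot(\nabla u-\Xi)\ge0\qquad\text{for all }\Xi\in L^p(Q;\mathbb R^n).$$

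Following Minty, take $\Xi=\nabla u\pm\varepsilon\Xi'$, divide by $\varepsilon$ and let $\varepsilon\to0$. Since $\Xi'$ and $\zeta$ are arbitrary, $F=A(x,t,\nabla u)$. This proves Theorem 1. ∎

## 7. Proof of Theorem 2

Let $q=1$. The trace is bounded by (2.4) and onto by Theorem 1. For $p=2$, extension by zero in time followed by Proposition 4 gives a linear right inverse. It is bounded by (4.4).

Let $p\ne2$. Then $r$ lies strictly between $p$ and $p'$. Suppose that $\mathsf E:\mathcal T\to\mathcal W$ is a bounded linear right inverse of $\gamma$. The constants below may depend on $\|\mathsf E\|$.

Fix a nonzero $\varphi\in C_c^\infty(\mathbb R)$. Divide $(0,T)$ into $K$ equal intervals $J_i$ with midpoints $t_i$, and put

$$g_i(x,t)=\delta^{\sigma-1/r}\varphi\big((t-t_i)/\delta\big).$$

By scaling, $R_{\mathbb R}(g_i)=c_*>0$ is independent of $\delta$. As $\delta\to0$ with $K$ fixed,

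$$\|g_i\|_r=O(\delta^\sigma),\qquad S_{\mathbb R}(g_i)=O(\delta^{1-1/r}),\qquad R_{J_i}(g_i)\to c_*.$$

For any signs $\epsilon_i=\pm1$, we also have $R_{(0,T)}(\sum\epsilon_ig_i)\to Kc_*$. Indeed, pairs $s,t$ in different intervals contribute at most $C_K\sum\|g_i\|_r^r$. We may therefore fix $\delta=\delta(K)$ so that

$$R_{J_i}(g_i)\ge c_*/2,\qquad\|g_i\|_{\mathcal T}\lesssim1,\qquad\Big\|\sum_i\epsilon_ig_i\Big\|_{\mathcal T}\lesssim K^{1/r}.\tag{7.1}$$

Let $X$ be a Banach space, $s\geq1$ and $f_i\in L^s(0,T;X)$. For independent random signs, Jensen's inequality gives $\|f_i(t)\|^s\le\mathbb E\|\sum_k\epsilon_kf_k(t)\|^s$ for each $i$. Integrating over $J_i$ and summing, we get

$$\sum_i\|f_i\|_{L^s(J_i;X)}^s\le\mathbb E\,\Big\|\sum_k\epsilon_kf_k\Big\|_{L^s(0,T;X)}^s.$$

Apply this to $u_i=\mathsf Eg_i$ and to $\partial_tu_i$. Linearity of $\mathsf E$ and the two norm bounds in (7.1) give

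$$\sum_i\|u_i\|^p_{L^p(J_i;W^{1,p})}\lesssim\min\{K,K^{p/r}\},\qquad\sum_i\|\partial_tu_i\|^{p'}_{L^{p'}(J_i;W^{-1,p'})}\lesssim\min\{K,K^{p'/r}\}.$$

On $\Omega\times J_i$, write $\partial_tu_i=\operatorname{div}F_i$ with $\|F_i\|_{p'}\lesssim\|\partial_tu_i\|_{L^{p'}(J_i;W^{-1,p'})}$. For $\mu>0$, apply Proposition 3 to $\mu u_i$ on $J_i$. Summing over $i$ and dividing by $K$ gives

$$\mu^r\lesssim\mu^p\min\{1,K^{p/r-1}\}+\mu^{p'}\min\{1,K^{p'/r-1}\},$$

uniformly in $\mu$ and $K$. Letting $K\to\infty$ yields $\mu^r\lesssim\mu^{\max\{p,p'\}}$ for all $\mu>0$. This fails as $\mu\to0$, because $r<\max\{p,p'\}$. ∎
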